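\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Definition}{\bigskip\noindent{\bfseries Definition. }}
\newcommand{\Proof}[1][]{\noindent{\itshape Proof#1: }}
\newcommand{\EndProof}{~$\Diamond$\bigskip}
\numberwithin{equation}{section}

\def\ZZ{\mathbb{Z}}
\def\EE{\mathbb{E}}
\def\La{\Lambda}
\def\cA{\mathcal{A}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\eps{\varepsilon}
\def\per{\operatorname{per}}

\begin{document}

\title{\textbf{Thermodynamic limit and Flory--Huggins asymptotics\\ for compact lattice polymers}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study self-avoiding polygons that fill all of a box in $\ZZ^d$, $d\ge3$, or a positive fraction of it. The number of Hamiltonian cycles is shown to have an exponential growth rate $\kappa_d$ which is the same for closed, periodic and open boundaries, is not changed by a vanishing density of vacancies or chain ends, and is given by a variational formula. We then prove that $e^{\kappa_d}=2d/e+O(\log^2d)$, so that the classical mean-field value is asymptotically exact. At lower densities, and with an attraction between the monomers, the pressure converges as $d\to\infty$ to that of Flory--Huggins theory.
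\end{abstract}

\section{Introduction}

A self-avoiding walk or polygon that visits every site of a large box is the standard lattice model of a polymer melt or a compact globule. Its entropy was estimated in 1942 by Flory \cite{Flory} and Huggins \cite{Huggins}, who added the monomers one at a time and treated the earlier ones as if they were scattered at random. To leading order in the coordination number $D$, their entropy per site for a long chain at density $\rho$ is
\[
\rho\log(D/e)-(1-\rho)\log(1-\rho).
\]
For $\rho=1$ this predicts about $(D/e)^N$ Hamiltonian walks on $N$ sites. Orland, Itzykson and de Dominicis \cite{OID} obtained the same value from a saddle point approximation. It is well supported numerically, but neither derivation comes with an error bound. Moreover, it is not clear beforehand that there is a single constant to be approximated, since the number of Hamiltonian walks can be very sensitive to the boundary \cite{GKM}.

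Rigorous work has mostly dealt with the plane or with walks that may leave sites vacant. Kasteleyn \cite{Kasteleyn} solved the Hamiltonian problem on the Manhattan lattice, and a growth constant for Hamiltonian walks across a square is obtained in \cite{BGJ}. For walks and polygons in a box with a finite weight per step, the free energy is studied in \cite{WG,Madras,Whittington} and the dense phase in \cite{DKY}. In high dimensions, the closest result known to us is due to Feder and Subi \cite{FS}. They count Hamiltonian cycles of the hypercube and of related products, with a lower bound that misses the mean-field value by a factor of order $\log\log d$ per site.

Full packing is harder than lower densities for two reasons. First, there is no empty space in which pieces of a configuration could be reconnected. Secondly, the lattice is bipartite. If the strands enter a region mainly at even sites, this excess cannot be absorbed locally and has to be carried to a place with the opposite excess. We deal with the second point by surrounding a block with blocks whose boundary conditions are its mirror images, a device familiar from reflection positivity and from the dimer problem (see \cite{CSW} for the role of flux there). For the first, we fill the space between the blocks with $2\times2$ cells, each carrying at least three of its four sides. Two such cells stacked in a third direction always have a pair of parallel edges, and this allows us to remove all unwanted cycles.

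The resulting independence of the boundary condition is also what makes the constant accessible. It permits us to replace a single cycle by many strands that run through the box, and such strands are obtained by stacking cycle covers of a $(d-1)$-dimensional torus. Cycle covers are counted by permanents. As in the work of Frieze and Krivelevich \cite{FK,Krivelevich}, a comparison of upper and lower bounds for permanents shows that most of them have few cycles.

Our construction needs three coordinate directions and does not cover $d=2$. Nor do we identify $\kappa_d$ in any fixed dimension or prove the uniqueness of equilibrium states.

\section{Preliminaries}

\subsection{Polygons and patterns}

Let $d\ge3$ and $[a]=\{1,\dots,a\}$. A \emph{box} is a translate of $[a_1]\times\dots\times[a_d]$. It is \emph{even} if all $a_i$ are even, and $\La\uparrow\ZZ^d$ means that $\La$ runs through even boxes whose sides all tend to infinity. The \emph{top face} of a box is the face on which the first coordinate is maximal. Its \emph{standard matching} is its unique perfect matching by edges parallel to $e_2$.

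A \emph{system} in a box $\La$ is a set $\xi$ of lattice edges, each with at least one endpoint in $\La$, in which every site of $\La$ has degree $0$ or $2$. We write $S(\xi)\subset\La$ for the set of sites of degree $2$ and call $\xi$ \emph{full} if $S(\xi)=\La$. The edges of $\xi$ that leave $\La$ are its \emph{terminals}. Each component of $\xi$ is either a cycle or a path between two terminals. We say that $\xi$ is \emph{closed in direction $i$} if no terminal is parallel to $e_i$. A \emph{pattern} is a system without cycles, and a \emph{polygon} is a system that consists of one cycle. Full polygons are the Hamiltonian cycles of $\La$.

We treat two ensembles in parallel.
\begin{itemize}
\item In the \emph{weighted case} we fix an activity $x>0$ and an attraction $\beta\ge0$. An edge set with set $S$ of occupied sites has the weight
\[
w=x^{|S|}e^{\beta m(S)},
\]
where $m(S)$ is the number of nearest-neighbour pairs in $S$.
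\item In the \emph{compact case} only full systems are admitted, and $w=1$.
\end{itemize}
In either case, $Z_\La$ is the total weight of the polygons in $\La$. For a non-empty family $\cA$ of systems in $\La$ we set
\[
q(\cA)=|\La|^{-1}\log\sum_{\xi\in\cA}w(\xi),
\]
and we write $q_L$ for this quantity when $\cA$ consists of all patterns in $[L]^d$. So $q_L$ describes a cube with open boundary. Note that $q_L\ge0$, and that $|q(\cA)|$ is bounded by a constant depending only on $d,x,\beta$.

We also need an ensemble with defects. For $\delta>0$ let $Z^\delta_\La$ be the total weight of all edge sets of the torus with fundamental domain $\La$ that have degrees at most $2$ and at most $\delta|\La|$ components other than isolated sites. Here $m(S)$ is computed on the torus. In the compact case we allow up to $\delta|\La|$ isolated sites.

\subsection{Stationary measures}

Let $\Omega$ be the compact set of all edge sets of $\ZZ^d$ that have degrees $0$ or $2$ and contain no finite cycle, and let $\cP_\Theta$ be the set of translation invariant probability measures on $\Omega$. For $P\in\cP_\Theta$ we write $s(P)$ for the entropy per site and
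\[
\rho(P)=P(0\in S),\qquad \mu(P)=\sum_{i=1}^dP(0\in S,\ e_i\in S)
\]
for the densities of monomers and of neighbouring pairs. These functionals make sense for every stationary random edge set. The last two are continuous and $s$ is upper semicontinuous; see \cite[Chapter 15]{Georgii}.

Throughout, $h(t)=-t\log t-(1-t)\log(1-t)$. A set of size $N$ has at most $e^{Nh(t)}$ subsets of size $tN$, and for $t\le1/2$ the same bound holds for the subsets of size at most $tN$.

\subsection{Permanents}

We use two known inequalities. The first is due to Br\`egman \cite{Bregman}. The second was derived by Gurvits from an inequality of Schrijver \cite{Schrijver}; see \cite{GS}.

\begin{lem}\label{perm}
(a) A square $0$--$1$ matrix with row sums $r_v\ge1$ has permanent at most $\prod_v(r_v!)^{1/r_v}$.

(b) Let $B$ be a nonnegative square matrix and $Q$ a doubly stochastic matrix that vanishes wherever $B$ does. Then
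\[
\log\per B\ge\sum_{u,v}\Big[Q_{uv}\log\frac{B_{uv}}{Q_{uv}}+(1-Q_{uv})\log(1-Q_{uv})\Big],
\]
where terms with a vanishing prefactor are zero.
\end{lem}

\section{Results}

We begin with the existence of the thermodynamic limit and its insensitivity to boundary conditions and defects.

\begin{thm}\label{limit}
In both the weighted and the compact case, the three limits
\[
\lim_{\La\uparrow\ZZ^d}|\La|^{-1}\log Z_\La,\qquad
\lim_{\delta\downarrow0}\limsup_{\La\uparrow\ZZ^d}|\La|^{-1}\log Z^\delta_\La,\qquad
\lim_{L\to\infty,\ L\text{ even}}q_L
\]
exist and coincide. For every even $L$, their common value differs from $q_L$ by at most $C/L$, where $C$ depends only on $d,x,\beta$.
\end{thm}

The proof occupies Subsections \ref{sec:merge} to \ref{sec:limit}. A polygon with one edge deleted is a self-avoiding walk, and walks and polygons on the box or on the torus all contribute to $Z^\delta_\La$. These four ensembles therefore have the same limit.

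\Definition In the weighted case the limit in Theorem \ref{limit} is called the \emph{pressure} and is denoted by $p_d(x,\beta)$. In the compact case it is denoted by $\kappa_d$, and $e^{\kappa_d}$ is called the \emph{Hamiltonian connective constant} of $\ZZ^d$.

\bigskip
Both quantities have a variational description, in which the requirement of forming a single cycle survives only as the absence of finite cycles.

\begin{cor}\label{variational}
We have
\begin{align*}
p_d(x,\beta)&=\max_{P\in\cP_\Theta}\big[s(P)+\rho(P)\log x+\beta\mu(P)\big],\\
\kappa_d&=\max\{s(P):P\in\cP_\Theta,\ \rho(P)=1\}
=\lim_{x\to\infty}\big[p_d(x,0)-\log x\big].
\end{align*}
\end{cor}

Next we evaluate these limits in high dimensions. For $y>0$ and $\chi\ge0$, the \emph{Flory--Huggins functional} and its maximum are
\[
F_{y,\chi}(\rho)=\rho\log y-\rho-(1-\rho)\log(1-\rho)+\chi\rho^2,
\qquad f(y,\chi)=\max_{0\le\rho\le1}F_{y,\chi}(\rho).
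\]
For $\chi=0$ and $y\ge1$ the maximum is attained at $\rho=1-1/y$, and
\begin{equation}\label{athermal}
f(y,0)=\log y-1+1/y.
\end{equation}

\begin{thm}\label{FH}
(a) There is an absolute constant $C$ such that for all $d\ge3$
\[
-\,C\,\frac{\log^2d}{d}\le\kappa_d-\log\frac{2d}{e}\le C\,\frac{\log d}{d}.
\]
In particular, $e^{\kappa_d}=2d/e+O(\log^2d)$.

(b) For all $y>0$ and $\chi\ge0$,
\[
\lim_{d\to\infty}p_d\Big(\frac y{2d},\frac\chi d\Big)=f(y,\chi).
\]
\end{thm}

This will be proved in Subsections \ref{sec:covers} and \ref{sec:stack}. Part (b) yields the equation of state.

\begin{cor}\label{density}
Suppose that $F_{y,\chi}$ has a unique maximiser $\rho^*$, and let $\delta>0$. Choose a polygon in $\La$ with probability proportional to its weight for $x=y/2d$ and $\beta=\chi/d$. If $d$ is large enough, the probability that its density $|S|/|\La|$ differs from $\rho^*$ by more than $\delta$ decays exponentially in $|\La|$ as $\La\uparrow\ZZ^d$.
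\end{cor}
\Proof By uniqueness, $t\mapsto f(ye^t,\chi)$ has derivative $\rho^*$ at $0$. Fix $t>0$ such that $f(ye^{\pm t},\chi)-f(y,\chi)<\pm t\rho^*+t\delta/2$. By Theorem \ref{FH}(b), the corresponding differences of $p_d$ satisfy the same inequalities for large $d$. These differences are the limits of $|\La|^{-1}\log\EE e^{\pm t|S|}$, so Markov's inequality gives the result.\EndProof

\begin{rem}The theta point. \rm
Since $F_{y,\chi}''(\rho)=2\chi-1/(1-\rho)$, the maximiser is unique and continuous in $y$ when $\chi\le1/2$. For $\chi>1/2$ it never lies strictly between $0$ and $1-1/(2\chi)$, so it jumps as $y$ increases. This is the phase separation predicted by Flory--Huggins theory. The statement concerns the limit $d\to\infty$; we do not claim a discontinuity of the density at finite $d$.
\end{rem}

\begin{rem}Computability. \rm
The proof of Theorem \ref{limit} gives $q_L-C/L\le\kappa_d\le q_L$ with an effective constant $C$. So $\kappa_d$ can in principle be determined to any prescribed accuracy by a finite enumeration.
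\end{rem}

\section{Proofs}

\subsection{Merging cycles}\label{sec:merge}

A \emph{switch} of a system $\xi$ in $\La$ is a unit square in $\La$ of which two opposite sides belong to $\xi$ and the other two do not. \emph{Flipping} it means exchanging the two pairs of sides. This changes neither the occupied sites nor the terminals.

\begin{lem}\label{merge}
Let $\cS$ be a family of switches of $\xi$, no two of which have a common side. By flipping some of them one obtains a system $\xi'$ such that the following holds for each cycle $\gamma$ of $\xi'$.
\begin{itemize}
\item[(i)] The set of sites of $\gamma$ is a union of sets of sites of cycles of $\xi$.
\item[(ii)] If $\gamma$ contains one corner of a square in $\cS$, it contains all four.
\end{itemize}
\end{lem}
\Proof Suppose the two edges of an unflipped switch lie in different components, at least one of which is a cycle. Flipping it joins these into one component, which is a cycle only if both were. The other members of $\cS$ remain switches. We repeat this as long as possible. Then (i) holds, and the corners of each square in $\cS$ lie either in a single component or on paths. This gives (ii).\EndProof

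The next lemma collects all cycles that reach the top face by adding a few layers, which we call a \emph{lid}.

\begin{lem}\label{lid}
Let $\xi$ be a system in an even box $[a]\times W$ which is closed in direction $1$. Suppose that on each cycle of $\xi$ an edge lying in the top face is marked, and that the marked edges extend to a perfect matching of this face. Then for each $t\ge6$ there is a system $\xi'$ in $[a+t]\times W$ with the same terminals and the following properties.
\begin{itemize}
\item[(i)] Inside $[a]\times W$, it differs from $\xi$ only by the absence of marked edges.
\item[(ii)] It occupies $S(\xi)$ and all new sites, and contains the standard matching of the new top face.
\item[(iii)] Every cycle of $\xi'$ contains all new sites. In particular, there is at most one.
\end{itemize}
\end{lem}
\Proof Add to $\xi$ all edges parallel to $e_1$ between the layers $a+1,\dots,a+t$, a copy of the given matching in layer $a+1$, and the standard matching in layer $a+t$. Each new site then has degree $2$.

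Each marked edge forms a switch with its copy in layer $a+1$. Further, let $v_1,v_2,\dots$ be a Hamiltonian path of $W$. The lines above $v_r$ and $v_{r+1}$ form a switch between the layers $a+2$ and $a+3$, which we select for even $r$, and one between the layers $a+3$ and $a+4$, which we select for odd $r$. No two of all these switches have a common side. Apply Lemma \ref{merge}. Because of the marked edges, each resulting cycle contains a new site. It therefore contains the whole line of new sites through it, and by following the path $(v_r)$ we see that it contains all these lines.\EndProof

\subsection{Closing the boundary}

Here is the main step in the proof of Theorem \ref{limit}. In this subsection and the next, $C$ denotes constants that depend only on $d,x,\beta$.

\begin{lem}\label{close}
Let $1\le i\le d$, let $\La$ be an even box with all sides at least $L$, and let $\cA$ be a non-empty family of patterns in $\La$ that are closed in the directions $1,\dots,i-1$. Then there are an even box $\La'$ with all sides at least $L$ and a family $\cA'$ of systems in $\La'$, closed in the directions $1,\dots,i$, such that
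\[
q(\cA')\ge q(\cA)-C/L.
\]
For $i<d$ the members of $\cA'$ are patterns. For $i=d$ they are polygons containing the standard matching of the top face. They are full if the members of $\cA$ are.
\end{lem}
\Proof We use two further directions $j$ and $k$, namely $(j,k)=(2,d)$ if $i=1$, $(j,k)=(3,1)$ if $i=2$, and $(j,k)=(2,1)$ if $i\ge3$. Let $a$ and $b$ be the sides of $\La$ in the directions $i$ and $j$. At most $4|\La|/L$ edges parallel to $e_i$ or $e_j$ leave $\La$. Passing to a subfamily, and thereby lowering $q(\cA)$ by at most $(4\log2)/L$, we may assume that all members of $\cA$ have the same terminals in these two directions.

\medskip\noindent
\emph{Step 1: Blocks.} Let $K$ be a large integer. Arrange $2K$ translates of $\La$, called blocks, in an array with $K$ positions in direction $i$ and two positions in direction $j$, leaving gaps of width $4$ between them. At both ends in direction $i$ extend the array by a cap of depth $b+2$. The result is an even box with sides
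\[
Ka+4(K-1)+2(b+2)\quad\text{and}\quad 2b+4
\]
in these two directions. Fill each block with an arbitrary member of $\cA$, reflected in direction $i$ if its position in direction $i$ is even, and likewise for $j$. For two neighbouring blocks, the terminals in the directions $i$ and $j$ are then mirror images with respect to the midplane of the gap. This midplane lies halfway between two lattice hyperplanes, so the reflection exchanges even and odd sites.

\medskip\noindent
\emph{Step 2: Cells.} In each lattice plane parallel to $e_i$ and $e_j$, tile the gaps and caps by $2\times2$ squares of sites, called cells. We group the cells into corridors as follows. Between two facing blocks, a corridor consists of two cells that lead straight across the gap. In a cap, the corridors are nested U-shapes. The $r$th of these, $1\le r\le b/2+1$, runs outward for $r$ cells along the $r$th row of cells from the midplane in direction $j$, crosses to the mirror image of this row, and returns. The only cells left over are those where two gaps cross, and we give each of them all four sides.

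Every terminal that points into a gap or cap meets one end of a corridor, and the terminals at the two ends of a corridor are mirror images. There are thus three cases.
\begin{itemize}
\item If there are no terminals, each cell of the corridor gets all four sides.
\item If there are two terminals at each end, each of the two end cells gets the path of three edges that joins its two terminals. The other cells get all four sides.
\item If there is one terminal at each end, one of them meets the corridor at an even site and the other at an odd site. Any even and any odd site of a cell are joined by a path of three edges in that cell, and each side of a cell has one site of either parity. Starting from the even end, we can therefore run through the first cell to the odd site on the side facing the next cell, step to an even site of that cell, and so on. In the last cell we finish at the other terminal.
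\end{itemize}
We now have a system in the large box which is closed in the directions $1,\dots,i$ and occupies all sites outside the blocks. Each cell has at least three of its sides in the system, so its sites lie in one component. As the blocks carry patterns, every cycle contains a cell.

\medskip\noindent
\emph{Step 3: Stacks.} The cells form stacks in direction $k$, and no edge of the system joins two cells of a stack. Two consecutive cells have at least $3+3-4=2$ sides in corresponding positions, and each such pair of sides gives a switch. Moving up the stack, we can thus choose one switch for each pair of consecutive cells without using any edge twice. The last cell has an edge that is not used, which we reserve. Apply Lemma \ref{merge} to all chosen switches. Afterwards each cycle contains the sites of a whole stack, and hence a reserved edge. Mark one reserved edge on each cycle.

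If $i=1$, the marked edges lie in a face perpendicular to $e_d$. Replacing each of them by two terminals in direction $d$, we obtain a pattern.

If $i\ge2$, they lie in the top face. They extend to a perfect matching of this face, by the opposite side in each cell that has a marked edge and by arbitrary perfect matchings of the other cells and of the top faces of the blocks. We add a lid of thickness $6$ by Lemma \ref{lid}. If $i<d$ and a cycle remains, it contains the standard matching of the new top face. One of these edges lies in a face perpendicular to $e_d$, and we replace it by two terminals in direction $d$ to obtain a pattern. If $i=d$, there are no terminals left, so the system is a polygon.

\medskip\noindent
\emph{Step 4: Weights.} Let $\La'$ be the final box and $\cA'$ the family of all systems so obtained. No edge that meets a block was changed in Step 3, so different fillings of the blocks give different systems. For large $K$, the number $R$ of sites of $\La'$ outside the blocks is at most $C|\La'|/L$. Since $\beta\ge0$ and the weights are invariant under reflections,
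\[
\sum_{\xi'\in\cA'}w(\xi')\ge\min(1,x)^{R}\Big(\sum_{\xi\in\cA}w(\xi)\Big)^{2K},
\]
with $x=1$ in the compact case. As $|q(\cA)|$ is bounded, the lemma follows.\EndProof

\subsection{The thermodynamic limit}\label{sec:limit}

\Proof[ of Theorem \ref{limit}] Fix an even $L$. We first show that
\begin{equation}\label{lower}
\liminf_{\La\uparrow\ZZ^d}|\La|^{-1}\log Z_\La\ge q_L-C/L.
\end{equation}
Starting from all patterns in $[L]^d$, apply Lemma \ref{close} for $i=1,\dots,d$. This gives an even box $B$ with first side $a\ge L$ and a family $\cA$ of polygons in $B$, all containing the standard matching of the top face, with $q(\cA)\ge q_L-C/L$.

Cut a large even box $\La=[n]\times W$ into slabs of thickness $a+6$, except that the last one has thickness $a+t$ with $6\le t<a+12$. In the lowest $a$ layers of each slab place translates of $B$ side by side, in the same positions for all slabs. We take as many as fit after omitting the last two layers of $W$ in direction $2$. Fill each with a member of $\cA$. The remaining columns of height $a$ are paired by the standard matching, and on each pair we put the cycle formed by the two columns and the edges at their bottom and top.

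Lemma \ref{lid} turns all these cycles into one polygon in each slab. The bottom edge of a fixed pair of columns forms a switch with the top face of the slab below. Flipping these switches gives a polygon in $\La$, which is full in the compact case. It determines the chosen members of $\cA$, since only edges of their top matchings have been removed. The translates of $B$ cover all but a fraction $6/a+o(1)$ of $\La$. The estimate in Step 4 above now gives \eqref{lower}.

For the converse, divide the torus into cubes of side $L$ and a remainder of $o(|\La|)$ sites. Given an edge set contributing to $Z^\delta_\La$, call a cube bad if it contains an endpoint of a path, a whole cycle or, in the compact case, an isolated site. There are at most $3\delta|\La|$ bad cubes, and for $\delta\le1/6$ they can be chosen in at most $e^{|\La|h(3\delta)}$ ways. The edges that meet any other cube form a pattern, which is full in the compact case. Each site of a bad cube or of the remainder contributes a bounded factor, and at most $d|\La|/L$ neighbouring pairs join different cubes. Since $q_L\ge0$,
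\begin{equation}\label{upper}
\limsup_{\La\uparrow\ZZ^d}|\La|^{-1}\log Z^\delta_\La\le q_L+\beta d/L+h(3\delta)+C\delta L^d,
\end{equation}
with $\beta=0$ in the compact case. We have $Z_\La\le Z^\delta_\La$ once $\delta|\La|\ge1$. All assertions follow from \eqref{lower} and \eqref{upper} by letting first $\delta\downarrow0$ and then $L\to\infty$.\EndProof

\Proof[ of Cor.~\ref{variational}] Under any $P\in\cP_\Theta$, the edges that meet $[L]^d$ form a random pattern. By Jensen's inequality, its entropy plus the expectation of $\log w$ is at most $L^dq_L$. Letting $L\to\infty$ gives $s(P)+\rho(P)\log x+\beta\mu(P)\le p_d(x,\beta)$.

Conversely, tile $\ZZ^d$ by cubes of side $L$, choose in each cube an independent polygon with probability proportional to $w$, and average over translations. The resulting stationary measure $P_L$ satisfies
\[
s(P_L)+\rho(P_L)\log x+\beta\mu(P_L)\ge L^{-d}\log Z_{[L]^d}.
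\]
Any given cycle is present with $P_L$-probability at most $L^{-d}$. So each limit point of $(P_L)$ belongs to $\cP_\Theta$, and by upper semicontinuity it is a maximiser. The same argument applies in the compact case.

Finally, the two variational formulas give $p_d(x,0)-\log x\ge\kappa_d$. A maximiser $P_x$ for $x>1$ and $\beta=0$ thus satisfies $(1-\rho(P_x))\log x\le d\log2$ and $s(P_x)\ge p_d(x,0)-\log x$. Each limit point of $(P_x)$ as $x\to\infty$ has density $1$, and upper semicontinuity yields the last identity.\EndProof

\subsection{Cycle covers of the torus}\label{sec:covers}

Let $T=(\ZZ/n\ZZ)^k$ be a torus of degree $D=2k$ with $N=n^k$ sites. We assume that $D$ is large and that $n\ge D$ is even. A \emph{cover} is a permutation $\pi$ of $T$ that either fixes a site or maps it to a neighbour. Let $S(\pi)$ be the set of sites that are moved, and $c(\pi)$ the number of cycles of length at least $2$. For $S\subset T$ we write $\Pi(S)$ for the number of covers with $S(\pi)=S$, and set
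\[
a_v(S)=D^{-1}\,|\{v'\in S:v'\sim v\}|,\qquad A(S)=\sum_{v\in S}a_v(S)=\frac2D\,m(S).
\]
The inequality $r!\le e\,r^{r+1/2}e^{-r}$ and the bound $e^t\le1+2t$ on $[0,1]$ give $(r!)^{1/r}\le(r+2+\log r)/e$. Hence, by Lemma \ref{perm}(a),
\begin{equation}\label{bregman}
\Pi(S)\le\prod_{v\in S}\frac De\,\big(a_v(S)+\eps_D\big),\qquad\eps_D:=\frac{2+\log D}{D}.
\end{equation}
Let $G$ be the adjacency matrix of $T$. We apply Lemma \ref{perm}(b) first to $B=G$ and $Q=G/D$, and then to $B=I+yG/D$ and $Q=(1-\rho)I+\rho G/D$. Using $(1-t)\log(1-t)\ge-t$ for the off-diagonal entries and optimising over $\rho$, we obtain
\begin{equation}\label{gurvits}
\Pi(T)\ge(D/e)^N,\qquad\sum_{S\subset T}\Pi(S)\,(y/D)^{|S|}\ge e^{Nf(y,0)}.
\end{equation}

The next lemma provides a matching upper bound. It is an instance of the mean-field approximation on graphs of large degree \cite{BM}, and we prove it by the standard method of conditioning on a sparse set of sites; compare \cite{JKR}.

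\begin{lem}\label{meanfield}
For $y>0$ and $\chi\ge0$ there is a constant $C$ such that for all $U\subset T$
\[
\sum_{S\subset U}\Pi(S)\,(y/D)^{|S|}e^{\chi A(S)}\le\exp\big(f(y,\chi)\,|U|+CD^{-1/5}N\big).
\]
\end{lem}
\Proof Let $\eps=D^{-1/5}\ge\eps_D$ and $\psi(a)=\log(y(a+\eps)/e)+\chi a$. By \eqref{bregman}, the left-hand side is at most
\[
\Xi=\sum_{S\subset U}\exp\sum_{v\in S}\psi(a_v(S)).
\]
Let $S$ be random, with probabilities proportional to these terms and entropy $H(S)$. Then $\log\Xi=H(S)+\EE\sum_{v\in S}\psi(a_v(S))$.

If $R$ contains each site of $T$ independently with probability $\eps$ then, for given $S$, the variable $g_v=a_v(S\cap R)/\eps$ has mean $a_v(S)$ and variance at most $1/(\eps D)=\eps^4$. By Markov's inequality we can therefore fix a set $R$ with
\[
|R|\le3\eps N,\qquad\sum_v\EE\,|a_v(S)-g_v|\le3\eps^2N.
\]
Let $u_v$ be the conditional probability of $\{v\in S\}$ given $S\cap R$, and $\bar u_v$ the average of $u$ over the neighbours of $v$. Then $\bar u_v$ is the conditional expectation of $a_v(S)$, and $g_v$ is a function of $S\cap R$. So $\EE|a_v(S)-\bar u_v|\le2\,\EE|a_v(S)-g_v|$. The function $\psi$ has Lipschitz constant $1/\eps+\chi$ on $[0,1]$, and $H(S)\le|R|\log2+\EE\sum_vh(u_v)$. It follows that
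\[
\log\Xi\le\EE\sum_v\big[h(u_v)+u_v\psi(\bar u_v)\big]+C\eps N.
\]
As $T$ is regular, we have $\sum_v\bar u_v=\sum_vu_v$ and $\sum_vu_v\bar u_v\le\sum_vu_v^2$. The first of these relations and the inequality $\log t\le t-1$ show that
\[
\sum_{v:\,u_v>0}u_v\log\frac{\bar u_v+\eps}{u_v}\le\eps N.
\]
Hence $\log\Xi\le\EE\sum_vF_{y,\chi}(u_v)+(C+1)\eps N$. This proves the lemma because $u$ vanishes outside $U$ and $F_{y,\chi}(0)=0$.\EndProof

Let $\nu_y$ be the distribution on covers with weights $(y/D)^{|S(\pi)|}$, and $\nu_\infty$ the uniform distribution on the covers with $S(\pi)=T$. We now show that these covers have few cycles.

\begin{lem}\label{few}
For $0<y\le\infty$ there is a constant $C$ such that
\[
\int e^{c(\pi)}\,\nu_y(d\pi)\le e^{C\eta N},
\]
where $\eta=D^{-1/5}$ for $y<\infty$ and $\eta=\eps_D$ for $y=\infty$.
\end{lem}
\Proof For finite $y$ let $z=y/D$ and $\varphi=f(y,0)\ge\log y-1$. For $y=\infty$ let $z=1$ and $\varphi=\log(D/e)$. In both cases $ze^{-\varphi}\le e/D$, and by \eqref{gurvits} the normalising constant of $\nu_y$ is at least $e^{\varphi N}$.

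Call a cycle short if its length is at most $D/8$. A cover has at most $8N/D$ other cycles. Fix its short cycles and let $U$ be the set of sites not on them. The total weight of the possible restrictions of the cover to $U$ is at most $e^{\varphi|U|+C\eta N}$, by Lemma \ref{meanfield} for finite $y$ and by \eqref{bregman} for $y=\infty$. Dropping the requirement that the short cycles be disjoint, we get
\[
\int e^{c(\pi)}\,\nu_y(d\pi)\le\exp\Big(\frac{8N}D+C\eta N+e\sum_{\gamma}(e/D)^{|\gamma|}\Big),
\]
where $\gamma$ runs over the short oriented cycles. Since $n\ge D$, each of these lifts to a closed walk in $\ZZ^k$, whose steps can be grouped into opposite pairs. The number of short cycles of length $2r$ is therefore at most $N\,(2r-1)!!\,D^r\le N(rD)^r$. For $r\le D/16$ we have $e^2r/D\le1/2$, so the sum over $\gamma$ is at most
\[
N\sum_{1\le r\le D/16}(e^2r/D)^r\le\frac{e^2N}D\sum_{r\ge1}r\,2^{1-r}=\frac{4e^2N}D.
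\]
As $\eta\ge1/D$, the result follows.\EndProof

\subsection{The Flory--Huggins limit}\label{sec:stack}

It remains to turn covers into patterns. For this we give up one dimension.

\begin{lem}\label{stacking}
Let $k=d-1$ and $\delta\le1/2$, and let $\mathcal C$ be a non-empty family of covers of $T$ with $c(\pi)\le\delta N$. Then
\[
q_n\ge N^{-1}\log\sum_{\pi\in\mathcal C}x^{|S(\pi)|}e^{\beta m(S(\pi))}-2h(\delta)-\beta d/n.
\]
If $S(\pi)=T$ for all $\pi\in\mathcal C$, the same bound with $x=1$ and $\beta=0$ holds in the compact case.
\end{lem}
\Proof In each cycle of $\pi$, delete the arc that enters its lexicographically smallest site. This leaves disjoint paths of positive length. Let $X$ be the set of their initial sites and $Y$ the set of their final sites. The unoriented paths, together with $X$ and $Y$, determine $\pi$. There are at most $e^{2Nh(\delta)}$ pairs $(X,Y)$. We fix one that carries at least a fraction $e^{-2Nh(\delta)}$ of the weight of $\mathcal C$.

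In each layer of $T\times[n]$, place an arbitrary one of the path configurations with this pair $(X,Y)$. For $0\le r\le n$, join the layers $r$ and $r+1$ at all sites of $X$ if $r$ is even, and at all sites of $Y$ if $r$ is odd; for $r=0$ and $r=n$ these edges are terminals. Each path in a layer now continues upward at one end and downward at the other. So there is no cycle, as one sees by considering the highest layer it would visit.

Replacing each edge across the seams of $T$ by two terminals, we obtain a pattern in $[n]^d$, and different choices give different patterns. In each layer at most $dN/n$ neighbouring pairs are lost at the seams, while the pairs between different layers can only increase the weight.\EndProof

\Proof[ of Theorem \ref{FH}] \emph{Upper bounds.} Take $k=d$. After an orientation is chosen, a polygon in $[n]^d$ is a cover of $T$. Thus \eqref{bregman} gives $\kappa_d\le\log(2d/e)+\eps_{2d}$. For $\beta=\chi/d$ we have $\beta m(S)=\chi A(S)$, so Lemma \ref{meanfield} gives $p_d(y/2d,\chi/d)\le f(y,\chi)+Cd^{-1/5}$.

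\medskip\noindent
\emph{Lower bound in (a).} We may assume that $d$ is large, because $\kappa_d\ge0$. From now on let $k=d-1$. By Lemma \ref{few} and Markov's inequality, at least half of the covers with $S(\pi)=T$ have at most $\delta N$ cycles, where $\delta=(C+1)\eps_D$. Lemma \ref{stacking} and \eqref{gurvits} show that
\[
q_n\ge\log\frac{2(d-1)}e-2h(\delta)-\frac{\log2}N.
\]
By Theorem \ref{limit}, $q_n\to\kappa_d$ as $n\to\infty$. Since $h(\delta)=O(d^{-1}\log^2d)$, part (a) follows.

\medskip\noindent
\emph{Lower bound in (b).} Fix $0<\rho<1$ and $0<\delta<\rho/3$, and let $y_0=1/(1-\rho)$. Let $\mathcal C$ be the family of covers with
\begin{equation}\label{typical}
c(\pi)\le\delta N,\qquad\big||S(\pi)|-\rho N\big|\le\delta N,\qquad A(S(\pi))\ge(\rho-3\delta)\,|S(\pi)|.
\end{equation}
We claim that for every sufficiently large $d$, $\nu_{y_0}(\mathcal C)\to1$ as $n\to\infty$.

The first condition in \eqref{typical} is dealt with by Lemma \ref{few}. For the second, Lemma \ref{meanfield} and \eqref{gurvits} give
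\[
N^{-1}\log\int e^{\pm t|S(\pi)|}\,\nu_{y_0}(d\pi)\le f(y_0e^{\pm t},0)-f(y_0,0)+CD^{-1/5}.
\]
By \eqref{athermal}, the right-hand side is at most $\pm t\rho+t\delta/2$ for a small fixed $t>0$ and all large $D$, so Markov's inequality applies. For the third, consider the covers with $|S(\pi)|=rN$, $r\ge\rho-\delta$, that violate it. If $\eps_D\le\delta$ then, by \eqref{bregman} and the concavity of the logarithm, their total weight is at most
\[
e^{Nh(r)}\Big(\frac{y_0(\rho-2\delta)}e\Big)^{rN}
=\exp\Big(NF_{y_0,0}(r)+Nr\log\frac{\rho-2\delta}r\Big)\le e^{N(f(y_0,0)-\delta)}.
\]
Summing over $r$ and using \eqref{gurvits}, we obtain the claim.

For large $n$ we thus have
\[
\sum_{\pi\in\mathcal C}(y_0/D)^{|S(\pi)|}\ge\tfrac12\,e^{NF_{y_0,0}(\rho)}.
\]
We now pass to the parameters $x=y/2d$ and $\beta=\chi/d$. By \eqref{typical}, this multiplies each term by at least
\[
\exp\big(N\,[\rho\log(y/y_0)+\chi\rho^2-C'(\delta+1/d)]\big),
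\]
where $C'$ depends only on $y,\chi,\rho$. Lemma \ref{stacking} and Theorem \ref{limit} then yield
\[
p_d(y/2d,\chi/d)\ge F_{y,\chi}(\rho)-C'(\delta+1/d)-2h(\delta).
\]
We let $d\to\infty$, then $\delta\downarrow0$, and finally take the supremum over $\rho$.\EndProof

\end{document}
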